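\documentclass{article}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
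\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\intg}{\mathrm{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{\textbf{Poitou--Tate sequences for bounded complexes of tori\\ over $p$-adic function fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a global duality theorem and a long Poitou--Tate exact sequence for every bounded complex of tori over the function field of a $p$-adic curve.
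For two-term complexes this is Tian's $12$-term sequence, which was known when the differential is surjective or has finite kernel.
From three terms on, sequences of that shape need not be exact, and our sequence uses a partial completion instead.
\end{abstract}

\section*{Introduction}
Let $K$ be the function field of a smooth projective geometrically integral curve $X$ over a $p$-adic field.
It has cohomological dimension $3$, and arithmetic duality over $K$ pairs a torus with its dual torus.
Harari and Szamuely \cite{HS16} proved such a duality for Tate--Shafarevich groups, and Harari, Scheiderer and Szamuely \cite{HSS15} obtained Poitou--Tate sequences for finite modules and for tori.
Two-term complexes $[T_1\xrightarrow{\rho}T_2]$ were then studied by Izquierdo \cite{Izq14} and Tian \cite{Tia19a,Tia19b}.
The main theorem of \cite{Tia19b} is a $12$-term exact sequence for such a complex, under the hypothesis that $\rho$ is surjective or has finite kernel.
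The same hypothesis appears in Demarche's work over number fields \cite{Dem11}.
Over global fields it was removed by Demarche and Harari \cite{DH20}.
Over $K$, as far as we know, it has remained in place and longer complexes have not been treated.

In this paper we impose no condition on the differentials or on the length.
Let $C$ be a bounded complex of $K$-tori, and let $C'$ be the dual complex, whose term of degree $j$ is the dual torus of $C^{-1-j}$.
We write $\PP^i(K,C)$ for the restricted product of the groups $\HH^i(K_v,C)$ over the closed points $v$ of $X$, and $\Sha^i(C)$ for the kernel of $\HH^i(K,C)\to\PP^i(K,C)$.
Our first result is the following (Theorem \ref{thm:sha}).

\begin{thm*}
For every bounded complex $C$ of $K$-tori and every $i\in\Z$, the group $\Sha^i(C)$ is finite, and there is a functorial perfect pairing
\[\Sha^i(C)\times\Sha^{2-i}(C')\to\QZ.\]
\end{thm*}

Such a duality is due to \cite{HS16} for one torus and to \cite{Tia19a,Tia19b} for two-term complexes; see also \cite{Izq14}.

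In the known Poitou--Tate sequences, some groups $A$ are replaced by the completion $A_\wedge=\varprojlim_n A/n$ and others by the torsion subgroup $A_\tors$.
The first operation suits $H^0$ of a torus and the second suits $H^2$.
Once $C$ has three terms, both may contribute to the same hypercohomology group, so we need an operation that does both jobs.
Let $Z^i$ be the identity component of $\Ker(C^i\to C^{i+1})$.
For $M=\HH^i(K,C)$, resp.\ $M=\PP^i(K,C)$, let $M_\circ\subset M$ be the image of the rational, resp.\ adelic, points of the torus $Z^i$.
We define the \emph{partial completion}
\begin{equation}\label{eq:natural}
M_\natural:=\varprojlim_n\,(M/nM_\circ)_\tors .
\end{equation}
It equals $M_\wedge$ if $M_\circ=M$, and $M_\tors$ if $M_\circ=0$.
Here is the main result (Theorem \ref{thm:main}), in which $(-)^D$ is the group of continuous homomorphisms to $\QZ$.

\begin{thm*}
Every bounded complex $C$ of $K$-tori gives rise to a long exact sequence of topological abelian groups
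\[
\cdots\to\HH^i(K,C)_\natural\to\PP^i(K,C)_\natural\to\big(\HH^{1-i}(K,C')_\natural\big)^D\to\HH^{i+1}(K,C)_\natural\to\cdots.
\]
\end{thm*}

For two-term complexes each partial completion is one of the two classical operations.
We thus get the sequence of \cite[Theorem 3.1]{Tia19b} with no hypothesis (Corollary \ref{cor:twelve}).

\begin{cor*}
Let $\rho:T_1\to T_2$ be any morphism of $K$-tori, and let $C=[T_1\to T_2]$ be placed in degrees $-1$ and $0$. Then the following sequence is exact:
\begin{equation}\label{eq:twelve}
\renewcommand{\arraystretch}{1.4}
\begin{array}{rcccccl}
0\to&\HH^{-1}(K,C)_\wedge&\to&\PP^{-1}(K,C)_\wedge&\to&\HH^2(K,C')^D\\
\to&\HH^{0}(K,C)_\wedge&\to&\PP^{0}(K,C)_\wedge&\to&\HH^1(K,C')^D\\
\to&\HH^{1}(K,C)&\to&\PP^{1}(K,C)_\tors&\to&\big(\HH^0(K,C')_\wedge\big)^D\\
\to&\HH^{2}(K,C)&\to&\PP^{2}(K,C)_\tors&\to&\big(\HH^{-1}(K,C')_\wedge\big)^D&\to0.
\end{array}
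\end{equation}
\end{cor*}

We add three comments on the form of the theorem.
\begin{itemize}
\item The two classical operations do not suffice in general. Over \emph{every} $K$ there is a three-term complex for which neither of them gives an exact sequence (Proposition \ref{prop:sharp}). They do suffice for the three-term complexes attached to homogeneous spaces (Example \ref{ex:final}).
\item If no group is modified at all, the Poitou--Tate sequence is a complex whose cohomology groups are $\Q$-vector spaces (Corollary \ref{cor:raw}). For one torus in degree $0$, this should be compared with the description of the defect of strong approximation modulo divisible subgroups by Harari and Izquierdo \cite{HI19}.
\item The $p$-adic field cannot be replaced by an arbitrary higher local field, even for $C=\gm$. This follows from an example of Izquierdo (Remark \ref{rmk:higher}).
\end{itemize}

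Let us describe the proof.
We work with the cone of the map from global to adelic cochains.
Over number fields, such ad\`ele class hypercohomology is used by Kottwitz and Shelstad \cite[Appendix C]{KS99}, and we handle cochains in the manner of Nekov\'a\v{r} \cite{Nek06}.
The key point is that the cohomology of this cone maps to the dual of $\HH^{1-i}(K,C')$ with \emph{uniquely} divisible kernel and cokernel.
We deduce this from the case of finite modules by a parity argument, which extends the use of Kummer sequences in \cite[Proposition 2.2]{HS16}.
We then control partial completions by splitting $C$ up to isogeny.
The results of \cite{Tia19a,Tia19b} are not used.

\section*{Notations and conventions}

\textbf{Function fields}.
We fix a finite extension $k$ of $\Q_p$ and $K=k(X)$ as above.
The letter $v$ denotes a closed point of $X$, with completion $K_v$, ring of integers $\CO_v$ and residue field $\kappa(v)$.
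The maximal unramified extension of $K_v$ is $K_v^\nr$, with ring of integers $\CO_v^\nr$.
We fix embeddings $\ol K\subset\ol K_v$ of algebraic closures.
The absolute Galois groups of $K$, $K_v$, $K_v^\nr$ are $\Gamma$, $\Gamma_v$, $I_v$.
Cohomology is \'etale or Galois cohomology.

\textbf{Abelian groups}.
We write ${}_nA$ and $A/n$ for the kernel and cokernel of $n$ on $A$, and $A^*=\Hom(A,\QZ)$ for the group of all characters. Thus $A^*/n=({}_nA)^*$.
The group $\QZ$ is discrete, and limits over integers are taken with respect to divisibility.
An exact sequence of topological groups is an exact sequence whose maps are continuous.
We often use that a homomorphism with uniquely divisible kernel and cokernel is bijective on torsion subgroups and modulo every $n$.

\textbf{Finite modules}.
For a finite Galois module $\Phi$ we put $\Phi'=\Hom(\Phi,\QZ(2))$, where $\QZ(2)=\varinjlim\mu_n^{\otimes2}$.

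\textbf{Complexes of tori}.
We fix a finite Galois extension $L/K$, of degree $g$, splitting all tori under consideration, and a non-empty open $X_0\subset X$ over which $L$ is unramified.
Our tori extend to $X_0$, and we keep the same letters for the extensions.
We put $Q=\Res_{L/K}\gm$.
The dual torus of $T$ is written $T^\vee$, so that $Q^\vee\simeq Q$ and $({}_nT)'={}_nT^\vee$.

Let $\CT$ be the homotopy category of bounded complexes of $K$-tori split by $L$. It is triangulated.
An object is $C=\Lambda\otimes\gm$, where $\Lambda=X_*(C)$ is a complex of $\Gal(L/K)$-lattices.
We set $\Lambda'=\Hom^\bullet(\Lambda,\Z[1])$ and $C'=\Lambda'\otimes\gm$; for instance $(T[j])'=T^\vee[1-j]$.
The cone of $n:C\to C$ is denoted by $C/n$.
The restricted product $\PP^i(K,C)$ is taken with respect to the groups $\HH^i(\CO_v,C)$, $v\in X_0$, which are subgroups by Lemma \ref{lem:basic}.
The groups $\PP^i(K,\Phi)$ and $\Sha^i(\Phi)$ are defined in the same way.

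\section{Duality in finite level}
\subsection{Known dualities}
We shall use the following results.

\begin{thm}\label{thm:known}
Let $\Phi$ be a finite $\Gamma$-module and let $i\in\Z$.
\begin{enumerate}
\item The pairing $H^i(K_v,\Phi)\times H^{3-i}(K_v,\Phi')\to H^3(K_v,\QZ(2))\simeq\QZ$ is a perfect pairing of finite groups. If $\Phi$ is unramified at $v$, then $H^i(\CO_v,\Phi)$ and $H^{3-i}(\CO_v,\Phi')$ are subgroups, and each is the annihilator of the other.
\item The groups $\Sha^{i+1}(\Phi)$ and $\Sha^{3-i}(\Phi')$ are finite of the same order. The sum of the local pairings gives an exact sequence
\[H^i(K,\Phi)\to\PP^i(K,\Phi)\to H^{3-i}(K,\Phi')^*\to\Sha^{3-i}(\Phi')^*\to0.\]
\item We have $\Sha^2(Q)=0$.
\end{enumerate}
\end{thm}

For (1) see \cite[\S1, in particular Proposition 1.2]{HSS15}. In degrees $0$ and $3$, the last assertion of (1) amounts to $H^0(\CO_v,\Phi)=H^0(K_v,\Phi)$ and $H^3(\CO_v,\Phi)=0$.
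Part (2) is \cite[Theorem 4.4]{HS16} and \cite[Theorem 2.3]{HSS15}.
Part (3) is \cite[Remark 3.5]{HS16}, a consequence of Lichtenbaum's duality \cite{Lic69}.
Recall also that finite \'etale commutative group schemes over $X_0$ have finite cohomology groups \cite[\S1]{HS16}.

\subsection{Ad\`ele class cohomology}
An \emph{adelic module} consists of a discrete $\Gamma$-module $M$, of $\Gamma_v$-maps $M\to M_v$ to discrete $\Gamma_v$-modules, and of $\Gamma_v$-submodules $M_v^\intg\subset M_v^{I_v}$ for almost all $v$.
We require each element of $M$ to land in $M_v^\intg$ for almost all $v$.
Morphisms, pairings and exactness are defined componentwise, disregarding finitely many $M_v^\intg$.
A finite module, or $\QZ(2)$, is an adelic module with all components equal.
A torus $T$ is one with components $T(\ol K)$, $T(\ol K_v)$ and $T(\CO_v^\nr)$.

Let $M$ be a bounded complex of adelic modules.
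Using total complexes of continuous cochains, put
\[\bA(M)=C^\bullet(\Gamma,M),\qquad \bP(M)={\prod_v}'\,C^\bullet(\Gamma_v,M_v),\]
where the product is restricted with respect to the subcomplexes $C^\bullet(\Gamma_v/I_v,M_v^\intg)$.
A global cochain factors through a finite quotient of $\Gamma$ and takes finitely many values.
Hence localization is a morphism of complexes $\lambda:\bA(M)\to\bP(M)$.
Let $\bJ(M)$ be its cone, with differential $d(p,a)=(dp+\lambda a,-da)$, and put $\JJ^i(M)=H^i(\bJ(M))$.

Products and filtered direct limits of abelian groups are exact.
So the three functors are exact and preserve quasi-isomorphisms, and
\[H^i(\bP(M))=\varinjlim_U\Big(\prod_{v\notin U}\HH^i(\Gamma_v,M_v)\times\prod_{v\in U}\HH^i(\Gamma_v/I_v,M_v^\intg)\Big),\]
with $U$ running over small non-empty open subsets of $X$.
For finite modules and complexes of tori this is $\PP^i(K,M)$, and we obtain exact sequences
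\begin{equation}\label{eq:J}
0\to\Sha^i(M)\to\HH^i(K,M)\to\PP^i(K,M)\to\JJ^i(M)\to\Sha^{i+1}(M)\to0.
\end{equation}

A pairing $M\otimes N\to W$ gives cup products of cochains, with the usual signs \cite[\S3.4]{Nek06}. They commute with $\lambda$.
Therefore $(p,a)\cup b=(p\cup\lambda b,a\cup b)$ defines a morphism of complexes
\begin{equation}\label{eq:cup}
\bJ(M)\otimes\bA(N)\to\bJ(W).
\end{equation}
Since $H^3(\CO_v,\QZ(2))$ and $H^4(K,\QZ(2))$ vanish, $\JJ^3(\QZ(2))$ is the cokernel of $H^3(K,\QZ(2))\to\bigoplus_v\QZ$.
By Theorem \ref{thm:known}(2) for $\Phi=\mu_n^{\otimes2}$, summation induces a map
\begin{equation}\label{eq:inv}
\JJ^3(\QZ(2))\to\QZ.
\end{equation}

\subsection{Global duality}
\begin{prop}\label{prop:finite}
For every finite $\Gamma$-module $\Phi$ and every $i$, the map $\phi^i:\JJ^i(\Phi)\to H^{3-i}(K,\Phi')^*$ given by \eqref{eq:cup} and \eqref{eq:inv} is bijective. It induces a functorial isomorphism $\Sha^{i+1}(\Phi)\simeq\Sha^{3-i}(\Phi')^*$.
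\end{prop}
\begin{proof}
By Theorem \ref{thm:known}(2), $\phi^i$ maps the image of $\PP^i(K,\Phi)$ isomorphically onto the annihilator of $\Sha^{3-i}(\Phi')$.
By \eqref{eq:J} it induces a map $\Sha^{i+1}(\Phi)\to\Sha^{3-i}(\Phi')^*$ between finite groups of the same order.
So it suffices to show that each non-zero $b\in\Sha^{3-i}(\Phi')$ pairs non-trivially with $\JJ^i(\Phi)$.
This is vacuous for $i\ge3$, and we argue by descending induction on $i$.

Let $i<3$. As $b$ has positive degree, it dies under an embedding of $\Phi'$ into a finite module coinduced from an open subgroup.
Write the resulting exact sequence as $0\to\Phi'\to\Phi_1'\to\Phi_2'\to0$, with dual $0\to\Phi_2\to\Phi_1\to\Phi\to0$.
Then $b=\partial c$ for some $c\in H^{2-i}(K,\Phi_2')$ outside the image of $H^{2-i}(K,\Phi_1')$.
Choose a character $\chi$ vanishing on that image with $\chi(c)\ne0$.
By induction $\chi=\phi^{i+1}(y)$ for some $y\in\JJ^{i+1}(\Phi_2)$, and $y$ maps to zero in $\JJ^{i+1}(\Phi_1)$.
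Hence $y=\partial x$ with $x\in\JJ^i(\Phi)$.
The Leibniz rule gives $\langle x,b\rangle=\pm\langle\partial x,c\rangle=\pm\chi(c)\neq0$.
\end{proof}

\section{Results for bounded complexes of tori}
\subsection{The pairings}

\begin{lem}\label{lem:basic}
Let $T$ be a torus split by $L$, let $C=\Lambda\otimes\gm$ be in $\CT$, and let $E$ be $K$ or $K_v$.
\begin{enumerate}
\item The group $T(E)_\tors$ is finite, $H^1(E,T)$ is killed by $g$, $H^2(E,T)$ is torsion, and $H^j(E,T)=0$ for $j\ge3$.
\item We have $H^j(E,Q)=0$ for odd $j$, and $\Sha^j(Q)=0$ for all $j$.
\item For $v\in X_0$, a uniformizer determines a decomposition, functorial in $C$,
\[\HH^i(K_v,C)=\HH^i(\CO_v,C)\oplus\HH^i(\kappa(v),\Lambda).\]
The second projection is induced by the valuation.
\end{enumerate}
\end{lem}
\begin{proof}
Finite extensions of $E$ contain finitely many roots of unity, so $T(E)_\tors$ is finite.
The claims on $H^1$ follow from Hilbert's Theorem 90, and Galois cohomology is torsion in positive degrees.
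The fields $K\ol k$ and $K_v^\nr$ have characteristic $0$ and cohomological dimension $1$, so tori over them have no higher cohomology.
Thus $H^j(K,T)=H^j(k,T(K\ol k))$ and $H^j(K_v,T)=H^j(\kappa(v),T(K_v^\nr))$.
These groups vanish for $j\ge3$, since $p$-adic fields have strict cohomological dimension $2$ \cite[II.5.3]{Ser97}.
With Theorem \ref{thm:known}(3), this proves (1) and (2).
Likewise $\HH^i(K_v,C)=\HH^i(\kappa(v),\Lambda\otimes K_v^{\nr\times})$ for $v\in X_0$, and (3) follows from $K_v^{\nr\times}=\CO_v^{\nr\times}\times\pi^\Z$ for a uniformizer $\pi\in K_v$.
\end{proof}

To use \eqref{eq:cup} we need a model of $\gm\otimes^{\mathbf L}\gm$ made of adelic modules.
An abelian group $A$ has the functorial free resolution $\CF(A)=[\Ker(\Z[A]\to A)\to\Z[A]]$, in degrees $-1$ and $0$.
An injection $A\to B$ induces termwise injections $\CF(A)\to\CF(B)$ with torsion-free cokernels.
Applying $\CF$ to the components of $\gm$, we therefore get complexes of adelic modules $\CF(\gm)$ and $W:=\gm\otimes\CF(\gm)$.

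Each component $A$ of $\gm$ is divisible, with torsion subgroup $\QZ(1)$.
So $\Tor(A,A)=\QZ(2)$, and $A\otimes A$ is uniquely divisible.
Hence the inclusion $\QZ(2)[1]\to W$ induces isomorphisms on cohomology in degrees $\ge2$ over $K$, $K_v$ and $\CO_v$.
In particular
\[\HH^2(K_v,W)=\QZ,\qquad\HH^2(\CO_v,W)=0,\qquad\JJ^2(W)=\JJ^3(\QZ(2)).\]
The map $\Lambda'\otimes\CF(\gm)\to C'$ is a quasi-isomorphism, and evaluation gives a pairing
\begin{equation}\label{eq:ev}
C\otimes\big(\Lambda'\otimes\CF(\gm)\big)\to W[1].
\end{equation}
We obtain pairings, functorial in $C$,
\begin{equation}\label{eq:pairings}
\HH^i(K_v,C)\times\HH^{1-i}(K_v,C')\to\QZ,\qquad \JJ^i(C)\times\HH^{1-i}(K,C')\to\QZ.
\end{equation}
The first vanishes on $\HH^i(\CO_v,C)\times\HH^{1-i}(\CO_v,C')$. The second, pulled back to $\PP^i(K,C)$, is the sum of the local pairings.
Up to sign, the local pairings are those of \cite{HS16,Tia19b}, which come from \eqref{eq:ev} followed by the product $\gm\otimes^{\mathbf L}\gm\to\Z(2)[2]$.

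\begin{rmk}\label{rmk:kummer}
Let $C=T/n$ for a torus $T$.
Restrict \eqref{eq:ev} to the quasi-isomorphic subcomplexes ${}_nT[1]\subset C$ and $\tau_{\le-1}(\Lambda'\otimes\CF(\gm))$.
Their tensor product lies in degrees $\le-2$, while $W[1]$ lies in degrees $\ge-2$.
So the restricted pairing factors through the map on $H^{-2}$, namely ${}_nT\otimes{}_nT^\vee\to\QZ(2)$.
Up to sign, this map is evaluation of characters on cocharacters, tensored with the standard isomorphism $\mu_n\otimes\mu_n\simeq\Tor(\mu_n,\mu_n)$.
Thus for $C=T/n$ the pairings \eqref{eq:pairings} are, up to sign, those of Section 1 for $\Phi={}_nT$.
\end{rmk}

\subsection{Duality up to uniquely divisible groups}
The next lemma is a form of the semisimplicity of tori up to isogeny.

\begin{lem}\label{lem:isogeny}
Let $C=\Lambda\otimes\gm$ be in $\CT$.
There are an integer $e\ge1$, tori $S_j$ split by $L$ with $X_*(S_j)\otimes\Q\simeq H^j(\Lambda\otimes\Q)$, and morphisms $\alpha_j:S_j[-j]\to C$ and $\beta_j:C\to S_j[-j]$, such that in $\CT$
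\begin{equation}\label{eq:split}
\beta_j\alpha_j=e,\qquad\sum_j\alpha_j\beta_j=e.
\end{equation}
Moreover, multiplication by $ge$ on $C$ factors in $\CT$ through a finite direct sum of shifts of $Q$.
In particular, if an additive functor from $\CT$ to abelian groups vanishes on all $Q[j]$, then each of its values has finite exponent.
\end{lem}
\begin{proof}
By Maschke's theorem, $\Lambda\otimes\Q$ is equivariantly homotopy equivalent to its cohomology.
Choose stable lattices in the cohomology groups and clear denominators in the two maps and in the homotopy. This gives \eqref{eq:split}.
Multiplication by $g$ on $S_j$ factors through $\Res_{L/K}(S_{j,L})$, which is a power of $Q$. The remaining claims follow.
\end{proof}

\begin{lem}\label{lem:parity}
Let $\phi:A\to B$ be a natural transformation between homological functors from $\CT$ to abelian groups. Assume that
\begin{enumerate}[label={\upshape(\alph*)}]
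\item $\phi$ is bijective on $(T/n)[j]$ for all tori $T$ split by $L$, all $n\ge1$ and all $j$;
\item $A(Q[j])=B(Q[j])=0$ for odd $j$.
\end{enumerate}
Then for every $C$ in $\CT$, the kernel $N(C)$ and the cokernel $V(C)$ of $\phi_C$ are uniquely divisible.
\end{lem}
\begin{proof}
By (a), the stupid filtration of $C$ and the five lemma, $\phi_{C/n}$ is bijective for all $C$ and $n$.
Apply the snake lemma to the map from
\[0\to A(C)/n\to A(C/n)\to{}_nA(C[1])\to0\]
to the same sequence for $B$.
We find, for all $C$, that $A(C)/n\to B(C)/n$ is injective, that ${}_nA(C)\to{}_nB(C)$ is surjective, and that
\begin{equation}\label{eq:snake}
V(C)/n\simeq{}_nN(C[1]).
\end{equation}

Let $x\in N(C)$. Then $x=ny$ for some $y\in A(C)$, and $\phi(y)=\phi(t)$ for some $t\in{}_nA(C)$. So $x=n(y-t)\in nN(C)$, and $N(C)$ is divisible.
Next suppose $nb=\phi(a)$. Then $a=na_1$, and $b-\phi(a_1)\in{}_nB(C)$ lies in the image of $\phi$. So $V(C)$ is torsion-free.

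The group $N(Q[j])$ is zero for odd $j$. For even $j$ it is torsion-free by \eqref{eq:snake}, because $V(Q[j-1])=0$.
Thus the functor $N(-)_\tors$ vanishes on all $Q[j]$.
By Lemma \ref{lem:isogeny}, the divisible group $N(C)_\tors$ has finite exponent, so it is zero.
Now \eqref{eq:snake} shows that $V(C)$ is divisible.
\end{proof}

\begin{prop}\label{prop:key}
For every $C$ in $\CT$ and every $i$, the following maps have uniquely divisible kernels and cokernels:
\begin{enumerate}
\item $\HH^i(K_v,C)\to\HH^{1-i}(K_v,C')^*$;
\item $\HH^i(\CO_v,C)\to\big(\HH^{1-i}(K_v,C')/\HH^{1-i}(\CO_v,C')\big)^*$, for $v\in X_0$;
\item $\phi:\JJ^i(C)\to\HH^{1-i}(K,C')^*$.
\end{enumerate}
\end{prop}
\begin{proof}
After a shift we may take $i=0$.
All sources and targets are homological functors of $C$; for the target of (2) this follows from Lemma \ref{lem:basic}(3).
Condition (a) of Lemma \ref{lem:parity} holds by Remark \ref{rmk:kummer}, Theorem \ref{thm:known}(1) and Proposition \ref{prop:finite}.
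Let $j$ be odd and $C=Q[j]$.
Since $C'\simeq Q[1-j]$, the three targets and the first two sources vanish by Lemma \ref{lem:basic}.
So does $\JJ^j(Q)$, by \eqref{eq:J}, as $\PP^j(K,Q)$ and $\Sha^{j+1}(Q)$ are zero. This is condition (b).
\end{proof}

\subsection{Global duality}
Let $\Sel^i(C)\subset\HH^i(K,C)$ be the group of classes lying in $\HH^i(\CO_v,C)$ for all $v\in X_0$.

\begin{lem}\label{lem:selmer}
The groups ${}_n\Sel^i(C)$ and $\Sha^i(C)$ are finite for all $i$ and $n$.
Consequently, given $i$ and $n$, there is a finite set $\Sigma$ of closed points such that every element of ${}_n\Sel^i(C)$ vanishing at all $v\in\Sigma$ lies in $\Sha^i(C)$.
\end{lem}
\begin{proof}
Let $\eta:\Spec K\to X_0$ be the generic point.
We have $R^q\eta_*\gm=0$ for $q>0$, and the divisor sequence $0\to\gm\to\eta_*\gm\to\bigoplus_v i_{v*}\Z\to0$ is exact \cite[III.2.22]{Mil80}.
Tensoring it with $\Lambda$ gives an exact sequence
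\[\HH^i(X_0,C)\to\HH^i(K,C)\to\bigoplus_{v\in X_0}\HH^i(\kappa(v),\Lambda).\]
Put $G=\HH^i(X_0,C)$ and let $N(C)\subset G$ be the kernel of the first map.
By Lemma \ref{lem:basic}(3), $\Sel^i(C)=G/N(C)$.
The groups $\HH^j(X_0,C/n)$ are finite, so ${}_nG$ and $G/n$ are finite.
For any subgroup $M\subset G$, the exact sequence ${}_nG\to{}_n(G/M)\to M/n$ then shows that
\begin{equation}\label{eq:fin}
M/n\text{ finite}\ \Longrightarrow\ {}_n(G/M)\text{ finite}.
\end{equation}
So we must prove that $N(C)/n$ is finite for all $n$.

This is true for shifts of $Q$. Indeed, $H^j(X_0,Q)\to H^j(K,Q)$ is injective for $j=0$ and $j=2$ (units and Brauer group of a regular curve), and it is zero for all other $j$.
In general, factor $ge$ as $C\to C_0\to C$, with $C_0$ a finite sum of shifts of $Q$, and let $M$ be the image of $N(C_0)$ in $G$.
Then $M/n$ is finite for all $n$, and $geN(C)\subset M\subset N(C)$.
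The group $N(C)/M\subset{}_{ge}(G/M)$ is finite by \eqref{eq:fin}. Hence $N(C)/n$ is finite.

Finally, $\Sha^i(C)\subset\Sel^i(C)$ has finite exponent by Lemmas \ref{lem:basic}(2) and \ref{lem:isogeny}, so it is finite.
To get $\Sigma$, choose for each element of ${}_n\Sel^i(C)$ outside $\Sha^i(C)$ a point where it is non-zero.
\end{proof}

\begin{thm}\label{thm:sha}
For every $C$ in $\CT$ and every $i$, the map $\phi$ induces a functorial isomorphism of finite groups
\[\Sha^{i+1}(C)\simeq\Sha^{1-i}(C')^*.\]
\end{thm}
\begin{proof}
Put $H'=\HH^{1-i}(K,C')$ and let $n$ kill both finite groups.
By \eqref{eq:J} and Proposition \ref{prop:key}(3),
\[\Sha^{i+1}(C)=\Coker\big(\PP^i(K,C)\to\JJ^i(C)/n\big)\simeq\Coker\big(\PP^i(K,C)\to({}_nH')^*\big).\]
The image of $\PP^i(K,C)$ annihilates $\Sha^{1-i}(C')$.
It remains to show that every character $\chi$ of ${}_nH'$ vanishing on $\Sha^{1-i}(C')$ is in this image. We adapt the argument of \cite[Theorem 2.3]{HSS15}.

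Take $\Sigma$ as in Lemma \ref{lem:selmer} for ${}_n\Sel^{1-i}(C')$, enlarged to contain $X\setminus X_0$. The kernel of
\[{}_nH'\to\bigoplus_{v\in\Sigma}{}_n\HH^{1-i}(K_v,C')\ \oplus\ \bigoplus_{v\notin\Sigma}{}_n\big(\HH^{1-i}(K_v,C')/\HH^{1-i}(\CO_v,C')\big)\]
is then $\Sha^{1-i}(C')$.
So $\chi$ is induced by a family $(\chi_v)$ of characters of the summands.
By Proposition \ref{prop:key}(1) and (2), taken modulo $n$, each $\chi_v$ is given by some $x_v\in\HH^i(K_v,C)$, with $x_v\in\HH^i(\CO_v,C)$ for $v\notin\Sigma$.
The element $(x_v)\in\PP^i(K,C)$ maps to $\chi$.
\end{proof}

\begin{cor}\label{cor:raw}
Let $\delta$ be the composite $\HH^{1-i}(K,C')^*\to\Sha^{1-i}(C')^*\simeq\Sha^{i+1}(C)\subset\HH^{i+1}(K,C)$. Then
\[\cdots\to\HH^i(K,C)\to\PP^i(K,C)\to\HH^{1-i}(K,C')^*\xrightarrow{\ \delta\ }\HH^{i+1}(K,C)\to\cdots\]
is a complex. It is exact at the terms $\HH^i(K,C)$, and its other cohomology groups are uniquely divisible.
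\end{cor}
\begin{proof}
The image of $\delta$ is $\Sha^{i+1}(C)$.
By \eqref{eq:J}, Theorem \ref{thm:sha} and the snake lemma, the cohomology groups at $\PP^i(K,C)$ and at $\HH^{1-i}(K,C')^*$ are $\Ker\phi$ and $\Coker\phi$. Now apply Proposition \ref{prop:key}(3).
\end{proof}

\section{Poitou--Tate sequences}
Fix $C=\Lambda\otimes\gm$ in $\CT$, an integer $i$, and data as in Lemma \ref{lem:isogeny}. We abbreviate
\[H=\HH^i(K,C),\qquad P=\PP^i(K,C),\qquad J=\JJ^i(C),\qquad H'=\HH^{1-i}(K,C'),\]
and $S=S_i$, $\alpha=\alpha_i$, $\beta=\beta_i$.
The endomorphism $\eps=\alpha\beta$ of $C$ satisfies $\eps^2=e\eps$. Let $\eps'$ be the endomorphism of $H'$ induced by its dual.
The subgroups $H_\circ$, $P_\circ$ and the groups $H_\natural$, $P_\natural$ were defined in \eqref{eq:natural}.
The groups $H'_\circ$ and $H'_\natural$ are defined in the same way from $C'$ in degree $1-i$.

\begin{lem}\label{lem:eps}
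Let $M$ be $H$ or $P$.
\begin{enumerate}
\item We have $eM_\circ\subset\eps M\subset M_\circ$.
\item The groups $H/\eps H$, $H/H_\circ$, $H'/H'_\circ$ and $\eps'H'$ are torsion.
\item We have $ge\Ker\eps'\subset H'_\circ\subset\Ker\eps'$.
\item If $H^i(\Lambda\otimes\Q)=0$, then $H_\natural=H$, $P_\natural=P_\tors$ and $H'_\natural=H'_\wedge$.
\item If $H^{i-2}(\Lambda\otimes\Q)=0$, then $H_\natural=H_\wedge$, $P_\natural=P_\wedge$ and $H'_\natural=H'$.
\end{enumerate}
\end{lem}
\begin{proof}
The morphism $\alpha$ factors through $Z^i[-i]\to C$, so $\eps M\subset M_\circ$.
There are no non-zero morphisms in $\CT$ between tori placed in different degrees.
Hence $\beta_j$ kills $M_\circ$ for $j\ne i$, and $\eps=e$ on $M_\circ$ by \eqref{eq:split}. This gives (1).

For $x\in H$ and $j\neq i$, the class $\beta_jx\in H^{i-j}(K,S_j)$ is torsion, so $ex-\eps x$ is torsion.
Thus $H/\eps H$ and $H/H_\circ$ are torsion, and so is $H'/H'_\circ$ by symmetry.
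For $y\in H'$, the dual of \eqref{eq:split} reads $ey=\sum_j\beta'_j\alpha'_jy$, with $\alpha_j'y\in H^{2-i+j}(K,S_j^\vee)$.
By Lemma \ref{lem:basic}(1), only three terms can be non-zero.
The term $j=i$ is $\eps'y$ and is torsion. The term $j=i-1$ is killed by $g$. The term $j=i-2$ lies in $H'_\circ$.
This proves (2) and the first inclusion of (3).
The second holds because $\alpha_i'$ maps to a torus placed in degree $-1-i\neq1-i$.

If $S_i=0$, then $eM_\circ=0$ and $H$ is torsion, so $H_\natural=H$ and $P_\natural=P_\tors$.
If $S_{i-2}=0$, then \eqref{eq:split} and Lemma \ref{lem:basic}(1) give $geM\subset M_\circ$, so $M_\natural=M_\wedge$.
Applying both remarks to $C'$ in degree $1-i$ completes (4) and (5).
\end{proof}

We use the following topologies.
\begin{itemize}
\item For $M=H$ or $P$, put $M_{m,n}=\{x\in M: mx\in M_\circ\}/nM_\circ$. The group $H_{m,n}$ is discrete. By Lemma \ref{lem:basic}(3), $P_{m,n}$ is the restricted product of its local analogues. It gets the restricted product topology, with discrete factors.
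\item We have $M_\natural=\varinjlim_m\varprojlim_nM_{m,n}$, and we take both limits in topological abelian groups. In cases (4) and (5) above, this gives the usual topologies on $M_\tors=\varinjlim{}_mM$ and $M_\wedge=\varprojlim M/n$.
\item By Lemma \ref{lem:eps}(2), $H'_\natural$ is the inverse limit of the discrete torsion groups $H'/nH'_\circ$. So $(H'_\natural)^D=\varinjlim_n(H'/nH'_\circ)^*$, which we topologize as a direct limit of profinite groups.
\end{itemize}

We can now state the main theorem precisely.

\begin{thm}\label{thm:main}
For every bounded complex $C$ of $K$-tori and every $i\in\Z$, there is an exact sequence of topological abelian groups
\begin{equation}\label{eq:five}
0\to\Sha^i(C)\to\HH^i(K,C)_\natural\to\PP^i(K,C)_\natural\xrightarrow{\ \theta\ }\big(\HH^{1-i}(K,C')_\natural\big)^D\to\Sha^{1-i}(C')^D\to0,
\end{equation}
where $\theta$ is induced by the sum of the local pairings.
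The isomorphisms of Theorem \ref{thm:sha} splice these sequences into a long exact sequence
\[
\cdots\to\HH^i(K,C)_\natural\to\PP^i(K,C)_\natural\to\big(\HH^{1-i}(K,C')_\natural\big)^D\to\HH^{i+1}(K,C)_\natural\to\cdots.
\]
\end{thm}

Let $\CR=\Z[\eps]/(\eps^2-e\eps)$. For an $\CR$-module $M$, put $M_n=(M/n\eps M)_\tors$ and $M_\natural=\varprojlim_nM_n$.
For $M=H$ and $M=P$ this agrees with \eqref{eq:natural}, by Lemma \ref{lem:eps}(1).
We shall obtain \eqref{eq:five} by applying this functor to the sequence of $\CR$-modules \eqref{eq:J}.
There are three steps: we compute $J_\natural$, we study the kernel of $H_n\to P_n$, and we pass to the limit.

\medskip
\noindent\textbf{Step 1: the partial completion of the ad\`ele class cohomology.}

\begin{prop}\label{prop:step1}
The map $\phi$ induces an isomorphism $J_\natural\simeq(H'_\natural)^D$.
\end{prop}
\begin{proof}
Let $\eps$ act on $B=(H')^*$ as the transpose of $\eps'$. Then $\phi:J\to B$ is $\CR$-linear.
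By Proposition \ref{prop:key}(3), its kernel $N$ and cokernel $V$ are modules over $\CR\otimes\Q\simeq\Q\times\Q$.
This ring is semisimple and flat over $\CR$, so $N$ is injective and $V$ is flat over $\CR$. Hence
\[0\to N/n\eps N\to J/n\eps J\to B/n\eps B\to V/n\eps V\to0\]
is exact. The outer terms are uniquely divisible, so $J_n\simeq B_n$ and $J_\natural\simeq B_\natural$.

The subgroup $\eps B$ is the annihilator of $\Ker\eps'$. It is the dual of the torsion group $\eps'H'$, hence profinite. Therefore $\eps B=\varprojlim_n\eps B/n\eps B$.
Let $B^s$ be the group of $b\in B$ having a positive multiple in $\eps B$.
Then $B_n=B^s/n\eps B$, and it follows that $B_\natural=B^s$.
Finally, $B^s$ consists of the characters vanishing on $m\Ker\eps'$ for some $m\ge1$.
By Lemma \ref{lem:eps}(3), this is $(H'_\natural)^D$.
\end{proof}

\noindent\textbf{Step 2: global classes that are locally divisible.}

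\begin{lem}\label{lem:powers}
There is an integer $c\ge1$ with the following property. For all $m\ge1$, if $z\in S(K)$ lies in $mS(K_v)$ for every $v$, then $cz\in mS(K)$.
\end{lem}
\begin{proof}
Let $Y$ be the smooth projective curve with function field $L$, and let $\ell$ be its field of constants.
The group $\Pic(Y)_\tors$ embeds into the torsion of the group of $\ell$-points of the Jacobian, which is finite by Mattuck's theorem \cite{Mat55}.
Let $\tau$ be its order. Fix a closed point $w$ of $Y$, of degree $\nu$ over $\ell$.

Let $f\in L^\times$ be an $m$-th power in the completion at every closed point of $Y$.
Its divisor is $m$ times a divisor with torsion class. So $f^\tau=ah^m$ with $h\in L^\times$ and $a\in\ell^\times$.
The constant $a$ is an $m$-th power in $L_w$, hence in $\kappa(w)$.
Taking norms, $a^\nu$ is an $m$-th power in $\ell$. Thus $f^{\tau\nu}\in L^{\times m}$.
Since $L$ splits $S$, we get $\tau\nu z\in mS(L)$. Taking the norm to $K$, we see that $c=g\tau\nu$ works.
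\end{proof}

By Lemma \ref{lem:eps}(2) we have $H_n=H/n\eps H$. Put $\Delta_n=\Ker(H_n\to P_n)$.

\begin{prop}\label{prop:step2}
There are integers $r,n_0\ge1$ such that, for all multiples $n$ of $n_0$,
\begin{enumerate}
\item $n\eps H$ is torsion-free, so that $\Sha^i(C)$ embeds into $\Delta_n$;
\item the image of $\Delta_{rn}\to\Delta_n$ is $\Sha^i(C)$.
\end{enumerate}
Thus $(\Delta_n)$ satisfies the Mittag-Leffler condition and has inverse limit $\Sha^i(C)$.
\end{prop}
\begin{proof}
Let $s$ be the order of $\Sha^i(C)$, let $c$ be as in Lemma \ref{lem:powers}, and put $r=sce^2$.
Take $\Sigma$ as in Lemma \ref{lem:selmer} for ${}_r\Sel^i(C)$.
Let $n_0$ kill the finite groups $S(K)_\tors$ and $S(K_v)_\tors$ for $v\in\Sigma$.

(1) An element of $n\eps H$ has the form $n\alpha y$ with $y\in S(K)$. If it is torsion, then so is its image $ney$ under $\beta$. Hence $y$ is torsion and $ny=0$.

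(2) Let $x\in H$ have image in $rn\eps P$.
Since $(e-\eps)\eps=0$, we have $(e-\eps)x\in\Sha^i(C)$, and so $s\,ex=s\,\eps x$.
The point $\beta x\in S(K)$ lies in $rnS(K_v)$ for all $v$. So $c\beta x=rny$ for some $y\in S(K)$.
Using $\eps\alpha=e\alpha$, we find
\[rx=sce\,\eps x=se\,\alpha(c\beta x)=r\cdot sn\,\eps\alpha y.\]
Thus $t=x-sn\,\eps\alpha y$ is killed by $r$, is congruent to $x$ modulo $n\eps H$, and has image in $n\eps P$.
We claim that $t\in\Sha^i(C)$.

For each $v$, write $t_v=n\alpha y_v$ with $y_v\in S(K_v)$. As in (1), $y_v$ is torsion.
For $v\in X_0$, a torsion point has valuation zero and so lies in $S(\CO_v)$. Hence $t\in{}_r\Sel^i(C)$.
For $v\in\Sigma$ we have $ny_v=0$, so $t_v=0$.
The claim follows from the choice of $\Sigma$.
\end{proof}

\noindent\textbf{Step 3: passage to the limit.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ol P=\Coker(H\to P)\subset J$.
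The sequence $H/n\eps H\to P/n\eps P\to\ol P/n\eps\ol P\to0$ is exact and its first term is torsion.
Passing to torsion subgroups therefore gives an exact sequence
\[0\to\Delta_n\to H_n\to P_n\to\ol P_n\to0.\]
The system $(\Delta_n)$ is Mittag-Leffler by Proposition \ref{prop:step2}, and the system $(H_n/\Delta_n)$ has surjective transition maps.
Taking the limit along the cofinal sequence $n!$, we get an exact sequence
\begin{equation}\label{eq:left}
0\to\Sha^i(C)\to H_\natural\to P_\natural\to\ol P_\natural\to0.
\end{equation}

By \eqref{eq:J}, the group $J/\ol P=\Sha^{i+1}(C)$ is finite, say of order $s'$. So $s'n\eps J\subset n\eps\ol P\subset n\eps J$, and $J_\natural=\varprojlim_n(J/n\eps\ol P)_\tors$.
Torsion subgroups and inverse limits are left exact, so $0\to\ol P_\natural\to J_\natural\to\Sha^{i+1}(C)$ is exact.
By Proposition \ref{prop:step1} and Theorem \ref{thm:sha}, whose isomorphisms are both induced by $\phi$, this sequence becomes
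\begin{equation}\label{eq:right}
0\to\ol P_\natural\to(H'_\natural)^D\to\Sha^{1-i}(C')^D,
\end{equation}
where the last map is restriction of characters.
Proposition \ref{prop:step2}(1) and Lemma \ref{lem:eps}(1), applied to $C'$ in degree $1-i$, show that $\Sha^{1-i}(C')$ embeds into $H'/nH'_\circ$ for some $n$.
So the last map of \eqref{eq:right} is surjective.
Joining \eqref{eq:left} and \eqref{eq:right} proves that \eqref{eq:five} is exact.

It remains to describe $\theta$ and to check its continuity; the other maps are continuous by the definition of the topologies.
Let $x\in P_\natural$ and $y\in H'$. Choose $n$ with $n\eps'y=0$, and let $(x_v)\in P$ represent $x$ modulo $n\eps P$.
Since $n\eps B$ annihilates $y$, the construction in Step 1 gives
\[\theta(x)(y)=\sum_v\langle x_v,y_v\rangle_v .\]
Fix $m\geq 1$. By Lemma \ref{lem:eps}(1) and (3), $\theta$ maps $\varprojlim_nP_{m,n}$ into the profinite group $(H'/emH'_\circ)^*$.
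For fixed $y$, the character $x\mapsto\theta(x)(y)$ factors through some $P_{m,n}$.
It vanishes on an open subgroup there, because $y_v$ is orthogonal to $\HH^i(\CO_v,C)$ for almost all $v$.
Hence $\theta$ is continuous on each $\varprojlim_nP_{m,n}$, and therefore on $P_\natural$.
\end{proof}

\begin{cor}\label{cor:twelve}
For any complex $C=[T_1\to T_2]$ of $K$-tori in degrees $-1$ and $0$, the sequence \eqref{eq:twelve} is an exact sequence of topological abelian groups.
Moreover, the kernel $\Sha^0_\wedge(C)$ of $\HH^0(K,C)_\wedge\to\PP^0(K,C)_\wedge$ equals $\Sha^0(C)$. In particular it is finite and dual to $\Sha^2(C')$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:basic}(1), all terms of \eqref{eq:five} vanish unless $-1\le i\le2$.
Lemma \ref{lem:eps}(5) applies for $i=-1,0$, and Lemma \ref{lem:eps}(4) applies for $i=1,2$.
\end{proof}

The duality for $\Sha^0_\wedge(C)$ is proved in \cite{Tia19b} when $T_1\to T_2$ has finite kernel.
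We have not compared the pairing of Theorem \ref{thm:sha} with the one defined there by Artin--Verdier duality.
This does not affect exactness, since the sequences \eqref{eq:five} can be spliced along any perfect pairings.

We now show that, with three terms, a row cannot always be given one of the two shapes that occur in \eqref{eq:twelve}.

\begin{prop}\label{prop:sharp}
For every $K$ there is a quadratic extension $L/K$ such that the complex $C=[Q\to0\to Q]$, in degrees $-2,-1,0$, with $Q=\Res_{L/K}\gm$, has the following properties.
\begin{enumerate}
\item The map $\HH^0(K,C)_\wedge\to\PP^0(K,C)_\wedge$ is not injective, although $\HH^2(K,C')=0$.
\item The map $\PP^0(K,C)_\tors\to(\HH^1(K,C')_\wedge)^D$ is not surjective, although $\HH^1(K,C)=0$.
\end{enumerate}
So with either shape for the row of degree $0$, no choice of connecting maps gives an exact sequence.
\end{prop}
\begin{proof}
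We use the classical completely split covering of a Tate curve (compare \cite{Sai85}).
Let $E_q$ be the Tate curve of parameter $q\in k^\times$, $|q|<1$.
The \'etale double covering $E_{q^2}\to E_q$ is given on points over a finite extension $k'/k$ by the surjection $k'^\times/q^{2\Z}\to k'^\times/q^\Z$.
Write $k(E_{q^2})=k(E_q)(\sqrt f)$. By Hensel's lemma, $f$ is a square in the completion of $k(E_q)$ at every closed point.

Choose a double covering $E_q\to\PP^1_k$ and a finite morphism $X\to\PP^1_k$ with disjoint branch loci. This is possible after composing with an automorphism of $\PP^1_k$.
Since $\PP^1_{\ol k}$ is simply connected, the Galois closures of $\ol k(X)$ and $\ol k(E_{q^2})$ over $\ol k(\PP^1)$ are linearly disjoint.
So $L=K\otimes_{k(\PP^1)}k(E_q)$ is a quadratic field extension of $K$, and $f$ is not a square in $L\ol k$.
Thus $f$ is a square in each completion $L_w$ above a point of $X$, but
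\begin{equation}\label{eq:f}
f\notin(L^\times)_\tors\cdot L^{\times2}.
\end{equation}
We have $C=Q[2]\oplus Q$ and $C'\simeq Q[-1]\oplus Q[1]$. The two vanishing statements follow from Lemma \ref{lem:basic}(2).

(1) Consider the summand $Q[2]$.
By Lemma \ref{lem:basic}(1), $H^2(E,Q)/n=H^3(E,{}_nQ)$ for $E=K$ and $E=K_v$.
By Lemma \ref{lem:basic}(3), $\PP^2(K,Q)/n$ embeds into $\prod_vH^2(K_v,Q)/n$.
Hence the kernel of $H^2(K,Q)_\wedge\to\PP^2(K,Q)_\wedge$ is $\varprojlim_n\Sha^3({}_nQ)$.
By Proposition \ref{prop:finite}, it is dual to $\varinjlim_n\Sha^1({}_nQ)\subset L^\times\otimes\QZ$.
This last group contains $f\otimes\frac12$, which is non-zero by \eqref{eq:f}.

(2) Consider the summand $Q$, and let $\mathbb I_L=\PP^0(K,Q)$ be the id\`ele group of $L$.
By \eqref{eq:J} and Proposition \ref{prop:key}(3),
\[\big(H^2(K,Q)_\wedge\big)^D=\big(H^2(K,Q)^*\big)_\tors\simeq\JJ^0(Q)_\tors=(\mathbb I_L/L^\times)_\tors.\]
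Local square roots of $f$ form an id\`ele $a$ whose class is killed by $2$.
Suppose that $a=\zeta h$, with $\zeta$ a torsion id\`ele and $h\in L^\times$. Then $fh^{-2}=\zeta^2$ is a root of unity of $L$, contrary to \eqref{eq:f}.
So the class of $a$ does not come from $\PP^0(K,Q)_\tors$.
\end{proof}

\begin{eg}\label{ex:final}\hfill
\begin{enumerate}
\item Let $\sigma$ be an automorphism of a $K$-torus $T$ whose fixed group has positive dimension.
The complex $[T\xrightarrow{1-\sigma}T]$ is of the kind that arises in twisted endoscopy \cite{KS99}.
Its differential is not surjective and has infinite kernel. Corollary \ref{cor:twelve} gives the $12$-term sequence for it.

\item Let $G_1\subset G_2$ be connected reductive $K$-groups, with maximal tori $T_1\subset T_2$.
Let $T_j^{\mathrm{sc}}$ be the inverse image of $T_j$ in the simply connected covering of the derived group of $G_j$.
Demarche \cite{Dem13} abelianizes the homogeneous space $G_2/G_1$ by means of the complex
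\[C=[T_1^{\mathrm{sc}}\to T_1\times T_2^{\mathrm{sc}}\to T_2]\]
in degrees $-2,-1,0$. The first differential has finite kernel, so $H^{-2}(\Lambda\otimes\Q)=0$.
Lemma \ref{lem:eps}(5) applies for $i\le0$, and Lemma \ref{lem:eps}(4) for $i\ge1$.
Theorem \ref{thm:main} then gives a $15$-term exact sequence. It begins with
\[0\to\HH^{-2}(K,C)_\wedge\to\PP^{-2}(K,C)_\wedge\to\HH^3(K,C')^D\]
and continues with the twelve terms displayed in \eqref{eq:twelve}.
\end{enumerate}
\end{eg}

\begin{rmk}\label{rmk:higher}
For a curve over $\Q_p((t))$, the dual of $\gm$ is the motivic complex $\Z(2)$.
In the analogue of our sequence, the term preceding $H^2(K,\gm)$ would be the dual of $H^3(K,\Z(2))=0$, so exactness would force $\Sha^2(\gm)=0$.
Izquierdo \cite[Th\'eor\`eme 0.3(iv)]{Izq14} shows that $\Sha^2(\gm)\ne0$ for the curve $y^2=x(1-x)(x-p)$ over $\Q_p((t))$, with $p$ odd.
So Theorems \ref{thm:sha} and \ref{thm:main} do not extend as they stand to higher local fields.
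\end{rmk}

\end{document}
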